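\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}

\begin{document}

\title{Centrality of the IA-congruence kernel of the\\
free metabelian group on $n\geq4$ generators:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Phi_n$ be the free metabelian group of rank $n$, and let $IA(\Phi_n)$ be the group of its automorphisms which act trivially on the abelianization. Ben-Ezra proved that for $n\geq4$ the kernel of $\widehat{IA(\Phi_n)}\to Aut(\hat\Phi_n)$ is central, and deduced that the congruence kernel of $Aut(\Phi_n)$ is abelian. His argument extends over two long papers.

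We give a short proof. Besides the Magnus embedding, it uses only Suslin's theorem on $SL_d$ of a Laurent polynomial ring and the classical description of $K_2$ of a finite ring.
\end{abstract}

\tableofcontents

\section{Introduction}

For $n\geq3$, every subgroup of finite index in $GL_n(\Z)$ contains the kernel of reduction modulo some positive integer. This solution of the classical congruence subgroup problem is due to Mennicke \cite{Men} and Bass--Lazard--Serre \cite{BLS}. In profinite terms, it says that $\widehat{GL_n(\Z)}\to GL_n(\hat\Z)$ is injective.

Since $GL_n(\Z)=Aut(\Z^n)$, the same question makes sense for any finitely generated group $\Gamma$ and any $G\leq Aut(\Gamma)$. One studies the \emph{congruence kernel}
\[
C(G,\Gamma)=\ker\bigl(\hat G\to Aut(\hat\Gamma)\bigr),
\]
written $C(\Gamma)$ when $G=Aut(\Gamma)$. It measures the finite quotients of $G$ which are not accounted for by finite quotients of $\Gamma$.

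Take $\Gamma=\Phi_n=F_n/F_n''$, and put $IA(\Phi_n)=\ker(Aut(\Phi_n)\to GL_n(\Z))$. For $n=2,3$ the group $C(\Phi_n)$ contains a free profinite group of countably infinite rank \cite{BL}. In higher rank the picture is different, by the main theorem of \cite{Be2}. That theorem is the subject of this paper.

\begin{thm}[Ben-Ezra]\label{thm:main}
If $n\geq4$, then $C(IA(\Phi_n),\Phi_n)$ lies in the center of $\widehat{IA(\Phi_n)}$.
\end{thm}

It has the following consequence, also from \cite{Be2}.

\begin{thm}[Ben-Ezra]\label{thm:full}
If $n\geq4$, then the group $C(\Phi_n)$ is abelian.
\end{thm}

The original proof is modelled on the work of Bachmuth and Mochizuki \cite{BM}, who showed that $Aut(F_n)\to Aut(\Phi_n)$ is onto for $n\geq4$. An element of a congruence subgroup is moved along a chain of subgroups, each defined by ideals which vary from column to column. Up to $m$-th powers, this reduces it to a product of elements of $n$ linear groups $L_1,\ldots,L_n$ of degree $n-1$. These are then treated by Lemma 7.1 and Section 5 of the companion paper \cite{Be1}.

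We keep the groups $L_i$, and we simplify the argument in three ways.
\begin{itemize}
\item \emph{Continuity replaces the chain of ideals.} We factor an arbitrary element of $IA(\Phi_n)$ by explicit formulas. The formulas are continuous in the congruence topology, so an element close to $1$ has factors close to $1$. No levels have to be followed.
\item \emph{One family of transvections is enough.} A single commutator identity and a Laplace expansion give the transvections we need as products of $m$-th powers.
\item \emph{Centrality is checked one generator at a time.} Let $Z$ be the group of IA-automorphisms that centralize the congruence kernel in a given quotient of finite exponent. If an IA-automorphism can be corrected by an element of $Z$ so as to fix any one prescribed member of a basis, then it lies in $Z$. This criterion holds for every basis of $\Phi_n$, and two choices of basis finish the proof.
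\end{itemize}
No result of \cite{Be1}, \cite{Be2} or \cite{BM} is assumed in the proof of Theorem \ref{thm:main}. What we do assume is the Magnus embedding and Theorems \ref{thm:suslin} and \ref{thm:stein} below, all of which the original proof uses as well.

Several ideas are borrowed. Eliminating the variables one by one, with the help of the groups $L_i$, comes from \cite{BM}, and in the congruence setting from \cite{Be2}. Taking commutators with $m$-th powers is the method of \cite[\S4]{Be2}. Subsection \ref{subsec:L} assembles known arguments on linear groups, which are credited there. The computation with Nielsen automorphisms in Step 3 of Section \ref{sec:proof} is classical.

Section \ref{sec:prelim} fixes notation. Section \ref{sec:proof} derives Theorem \ref{thm:main} from three lemmas. Two of them are proved in Section \ref{sec:elementary}, and the main one in Section \ref{sec:mainlemma}. Section \ref{sec:remarks} contains the proof of Theorem \ref{thm:full} and some remarks.

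\section{The group $IA(\Phi_n)$ and some of its subgroups}\label{sec:prelim}

Fix $n\geq4$. Automorphisms act on the right, and $[g,h]=ghg^{-1}h^{-1}$. We use the following notation.
\begin{itemize}
\item $\Phi=\Phi_n$, with free generators $y_1,\ldots,y_n$. A \emph{basis} of $\Phi$ is the image of $(y_1,\ldots,y_n)$ under an automorphism.
\item $G=IA(\Phi)$, and $G^m$ is the subgroup generated by all $m$-th powers in $G$.
\item $R=\Z[\Phi/\Phi']=\Z[x_1^{\pm1},\ldots,x_n^{\pm1}]$, where $x_i$ is the image of $y_i$.
\item $\sigma_i=x_i-1$, and $\sigma$ is the column with entries $\sigma_1,\ldots,\sigma_n$.
\item $e_i$ are the standard columns and $e_i^t$ the standard rows. The identity matrix is written $1$.
\item $\M$ is the module of rows $v\in R^n$ with $v\sigma=0$, and $\kappa_{ij}=\sigma_je_i^t-\sigma_ie_j^t\in\M$.
\item $H_k=kR+\sum_i(x_i^k-1)R$, for $k\geq1$.
\item $GL_d(R,I)=\ker(GL_d(R)\to GL_d(R/I))$, and likewise for $SL_d$.
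\end{itemize}

We recall the Magnus embedding \cite{Ma}, \cite{Ba}. Write $\bar w\in R$ for the image of $w\in\Phi$. There is an injective map $D$ from $\Phi$ to the rows of length $n$ over $R$ such that
\[
D(y_i)=e_i^t,\qquad D(ww')=D(w)+\bar wD(w'),\qquad D(w)\sigma=\bar w-1.
\]
If $\alpha\in Aut(\Phi)$ and $A$ is the matrix with rows $D(y_i^\alpha)$, then $D(w^\alpha)=D(w)^\alpha A$. By \cite{Ba}, the map $\alpha\mapsto A$ gives an identification
\[
G=\{g\in GL_n(R)\mid g\sigma=\sigma\}.
\]
Thus $g\in G$ fixes $w\in\Phi$ if and only if $D(w)g=D(w)$.

Let $M_k$ be the kernel of the homomorphism $w\mapsto\left(\begin{smallmatrix}\bar w&D(w)\\0&1\end{smallmatrix}\right)\bmod H_k$. It has finite index in $\Phi$. It is characteristic, because $Aut(\Phi)$ preserves $H_k$. The kernel of $G\to Aut(\Phi/M_k)$ is
\[
IG_k=G\cap GL_n(R,H_k),
\]
so $IG_k$ is normal in $Aut(\Phi)$.

We give $R$ the topology defined by its ideals of finite index. Each of these contains some $H_k$. In the induced topology on $G$, the subgroups $IG_k$ form a base of neighborhoods of $1$.

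For $0\leq u\leq n$, let $\pi_u:R\to R$ be the substitution $x_{u+1},\ldots,x_n\mapsto1$. For $u\geq1$ put
\[
\partial_u(f)=\frac{\pi_u(f)-\pi_{u-1}(f)}{\sigma_u},\qquad\text{so that}\qquad
\pi_u(f)=\pi_0(f)+\sum_{i\leq u}\sigma_i\partial_i(f).
\]
We apply these maps to matrices entry by entry.

\begin{prop}\label{prop:partial}
The maps $\pi_u$ and $\partial_u$ are continuous, and every $v\in\M$ satisfies
\begin{equation}\label{eq:koszul}
v=\sum_{i<j}\partial_j(v_i)\kappa_{ij}.
\end{equation}
\end{prop}

\begin{proof}
Both maps are additive, and $\pi_u(H_k)\subseteq H_k$. The map $\partial_u$ sends $x_u^{k^2}-1$ to $1+x_u+\cdots+x_u^{k^2-1}\in H_k$, and it kills the other generators of $H_{k^2}$. The rule $\partial_u(ff')=\partial_u(f)\pi_u(f')+\pi_{u-1}(f)\partial_u(f')$ now gives $\partial_u(H_{k^2})\subseteq H_k$.

Applying $\partial_l$ to $v\sigma=0$ gives $\sum_{i<l}\sigma_i\partial_l(v_i)=-\pi_l(v_l)$. Hence the $l$-th entry of the right side of \eqref{eq:koszul} is
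\[
\sum_{j>l}\sigma_j\partial_j(v_l)-\sum_{i<l}\sigma_i\partial_l(v_i)=(v_l-\pi_l(v_l))+\pi_l(v_l)=v_l.\qedhere
\]
\end{proof}

Next we name some elements of $G$. For $i\neq j$ let
\[
K_{ij}=1+e_i\kappa_{ij},\qquad \iota_j=x_j\cdot1-\sigma e_j^t .
\]
The automorphism $K_{ij}$ sends $y_i$ to $y_jy_iy_j^{-1}$ and fixes the other generators. Its determinant is $x_j$. The automorphism $\iota_j$ is $w\mapsto y_jwy_j^{-1}$.

For a column $a$ and a row $v\in\M$ with $va=0$, we have the \emph{transvection} $T(a,v)=1+av\in G$. It is additive in each of $a$ and $v$, and $T(fa,v)=T(a,fv)$ for $f\in R$. Moreover,
\begin{equation}\label{eq:comm}
[h,T(a,v)]=T(ha-a,v)\qquad\text{if }h\in G\text{ and }vh=v.
\end{equation}
For any column $a$ and any indices $p,q,r$ put
\[
\nu_{pqr}(a)=a_p\kappa_{qr}+a_q\kappa_{rp}+a_r\kappa_{pq}.
\]
For a column $\xi$, the product $\nu_{pqr}(a)\xi$ is the minor of the $n\times3$ matrix $(a,\xi,\sigma)$ on the rows $p,q,r$. So $\nu_{pqr}(a)$ lies in $\M$, kills $a$, and vanishes outside the positions $p,q,r$. For an ideal $J$, let $\T(J)$ be the subgroup generated by all $T(a,f\nu_{pqr}(a))$ with $f\in J$.

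Let $S_i\leq G$ be the stabilizer of $y_i$. It consists of the elements whose $i$-th row is $e_i^t$. Deleting the $i$-th row and column is a homomorphism $S_i\to GL_{n-1}(R)$. It is injective, since the equation $g\sigma=\sigma$ recovers the deleted column. Let $L_i\lhd S_i$ be the preimage of $GL_{n-1}(R,\sigma_iR)$. It maps isomorphically onto that group, the inverse being
\[
\theta_i(1+\sigma_iB)=1+\sum_{j,l\neq i}B_{jl}\,e_j\kappa_{li}.
\]
(In \cite{Be2} the group $L_i$ is called $IGL_{n-1,i}$.)

\begin{defn}
The \emph{basic subgroups} of $G$ are the cyclic groups $\langle K_{ij}\rangle$, the groups $L_i$, and the groups
\[
U_i=\{T(e_i,v)\mid v\in\M,\ v_i=0\},\qquad W=\{T(\sigma,v)\mid v\in\M\}.
\]
\end{defn}

Permutations of $y_1,\ldots,y_n$ permute the basic subgroups and preserve $G^m$ and $IG_k$. We use this symmetry freely.

Finally, we state the two results from algebraic K-theory that we need.

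\begin{thm}[Suslin \cite{Su}]\label{thm:suslin}
For $d\geq3$, the group $SL_d(R)$ is generated by elementary matrices.
\end{thm}

\begin{thm}[{Stein \cite[Theorem 2.13]{St}, Stein--Dennis \cite[Theorem 2.7]{SD}}]\label{thm:stein}
Let $A$ be a finite commutative ring, let $d\geq3$, and let $St_d(A)$ be the Steinberg group, with standard generators $X_{ij}(a)$. The kernel of $St_d(A)\to SL_d(A)$ is central and is generated by Steinberg symbols. In particular, it lies in the subgroup generated by the elements $X_{12}(a)$ and $X_{21}(a)$, $a\in A$.
\end{thm}

\section{Proof of the main theorem}\label{sec:proof}

The following main lemma is proved in Section \ref{sec:mainlemma}.

\begin{lem}\label{lem:main}
The basic subgroups generate $G$. Moreover, for every $k$ there is $k'$ such that $IG_{k'}$ lies in the group generated by the intersections of $IG_k$ with the basic subgroups.
\end{lem}

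The next two lemmas describe these intersections. They are proved in Section \ref{sec:elementary}. Note that their conclusions persist when $k$ is replaced by a multiple.

\begin{lem}\label{lem:powers}
Let $m\geq1$.
\begin{enumerate}
\item There is an ideal $J$ of finite index with $\T(J)\subseteq G^m$.
\item There is $k$ such that $G^m$ contains the intersection of $IG_k$ with each of the groups $\langle K_{ij}\rangle$, $U_i$ and $W$.
\end{enumerate}
\end{lem}

\begin{lem}\label{lem:L}
Let $1\leq i\leq n$.
\begin{enumerate}
\item $L_i$ lies in the group generated by $\T(R)$ and the elements $K_{ji}$, $j\neq i$.
\item For every ideal $J$ of finite index there is $k$ with $[S_i,L_i\cap IG_k]\subseteq\T(J)$.
\end{enumerate}
\end{lem}

From these we obtain a form of the theorem in which no completions appear.

\begin{prop}\label{prop:central}
For every $m\geq1$ and $z\in G$ there is $k$ with $[z,IG_k]\subseteq G^m$.
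\end{prop}

\begin{proof}
Fix $m$, and let $Z$ be the set of $z\in G$ for which such a $k$ exists. The centralizers in $G/G^m$ of the images of the $IG_k$ form a directed family, so $Z$ is a subgroup. It is normal in $Aut(\Phi)$, because $G^m$ and the $IG_k$ are. We show that $Z=G$.

\medskip\noindent\textbf{Step 1.} \emph{Let $w_1,\ldots,w_n$ be a basis of $\Phi$, and let $z\in G$. If for each $i$ the coset $zZ$ contains an element fixing $w_i$, then $z\in Z$.}

As $Z$ is normal in $Aut(\Phi)$, we may assume $w_i=y_i$. For each $i$ write $z=s_iz_i$ with $s_i\in S_i$ and $z_i\in Z$. By Lemmas \ref{lem:powers} and \ref{lem:L}(2), we can choose $k$ so that, modulo $G^m$:
\begin{itemize}
\item each $z_i$ centralizes $IG_k$;
\item each $s_i$ centralizes $L_i\cap IG_k$;
\item the intersections of $IG_k$ with the other basic subgroups are trivial.
\end{itemize}
Then $z$ centralizes, modulo $G^m$, the intersection of $IG_k$ with every basic subgroup. By Lemma \ref{lem:main}, $z\in Z$.

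\medskip\noindent\textbf{Step 2.} \emph{Every $K_{ij}$ lies in $Z$.}

Let $g\in IG_k$ and put $v=e_j^t(g-1)\in\M$. Then
\[
g^{-1}\iota_jg=\iota_j-\sigma v=\iota_j(1-\sigma v),\qquad 1-\sigma v\in W\cap IG_k .
\]
So $\iota_j\in Z$ by Lemma \ref{lem:powers}(2). Now $K_{ij}$ fixes $y_l$ for $l\neq i$, and $K_{ij}\iota_j^{-1}$ fixes $y_i$. Step 1 applies.

\medskip\noindent\textbf{Step 3.} \emph{Every $U_i$ lies in $Z$.}

By \eqref{eq:koszul} and symmetry, it suffices to show that $T(fe_1,\kappa_{23})\in Z$ for all $f\in R$. By \eqref{eq:comm} and Step 2, $Z$ contains
\begin{align*}
[K_{1j},T(fe_1,\kappa_{23})]&=T(\sigma_jfe_1,\kappa_{23})\qquad(j\neq1),\\
[K_{14},T(fe_4,\kappa_{23})]&=T(-\sigma_1fe_1,\kappa_{23}).
\end{align*}
Since $R=\Z+\sum_j\sigma_jR$, only $T(e_1,\kappa_{23})$ remains. This is the automorphism $y_1\mapsto[y_3,y_2]y_1$. It equals $[\lambda_3,\lambda_2]$, where $\lambda_j:y_1\mapsto y_jy_1$ (the other generators being fixed). But $\lambda_3=K_{13}\rho$, where $\rho:y_1\mapsto y_1y_3$ commutes with $\lambda_2$. Hence $[\lambda_3,\lambda_2]$ is trivial in $Aut(\Phi)/Z$.

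\medskip\noindent\textbf{Step 4.} \emph{If $v$ has a zero entry, then every transvection $T(a,v)$ lies in $Z$.}

Say $v_l=0$. Multiplying by the elements $T(fe_l,v)\in U_l\subseteq Z$, we can change $a_l$ at will without leaving the coset $T(a,v)Z$. If $a_l=0$, then $T(a,v)$ fixes $y_l$. If $a_l=a_i$ with $i\neq l$, then $T(a,v)$ fixes $y_l^{-1}y_i$, because $D(y_l^{-1}y_i)=x_l^{-1}(e_i^t-e_l^t)$ kills $a$. Apply Step 1 to the basis formed by $y_l$ and the elements $y_l^{-1}y_i$, $i\neq l$.

\medskip
As $n\geq4$, each of the rows $\kappa_{ij}$ and $\nu_{pqr}(a)$ has a zero entry. So Step 4 gives $\T(R)\subseteq Z$ and, by \eqref{eq:koszul}, $W\subseteq Z$. Lemma \ref{lem:L}(1) and Step 2 then give $L_i\subseteq Z$. Thus $Z$ contains all the basic subgroups, and $Z=G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $c\in C(G,\Phi)$, and let $\varphi:\hat G\to Q$ be a continuous epimorphism onto a finite group of order $m$. Then $\varphi(G)=Q$ and $\varphi(G^m)=1$. For every $k$, the element $c$ acts trivially on $\Phi/M_k$, so it lies in the closure of $IG_k$. Hence $\varphi(c)\in\varphi(IG_k)$ for every $k$. By Proposition \ref{prop:central}, $\varphi(c)$ commutes with $\varphi(z)$ for all $z\in G$. So $c$ is central in every finite continuous quotient of $\hat G$, and therefore in $\hat G$.
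\end{proof}

\section{Elementary elements}\label{sec:elementary}

\subsection{Transvections in $\langle IA(\Phi_n)^m\rangle$}

\begin{proof}[Proof of Lemma \ref{lem:powers}]
For any transvection we have $T(mfa,v)=T(fa,v)^m\in G^m$. Also, if some $h\in G$ satisfies $h(av)h^{-1}=x_j\,av$, then
\begin{equation}\label{eq:power}
T\bigl((x_j^m-1)fa,v\bigr)=[h^m,T(fa,v)]\in G^m\qquad\text{for all }f\in R.
\end{equation}
We apply this in two cases.

(a) Let $a=\sigma$. Since $\iota_j\sigma=\sigma$ and $v\iota_j=x_jv$, we can take $h=\iota_j^{-1}$. Hence $T(f\sigma,v)\in G^m$ for all $f\in H_m$ and $v\in\M$.

(b) Let $v_l=0$, $a_l=1$ and $a_j=0$, where $l\neq j$. Take $h=1+a\kappa_{lj}$. As $\kappa_{lj}a=\sigma_j$, we have $\det h=x_j$, so $h\in G$. Also $ha=x_ja$ and $vh=v$. Hence \eqref{eq:power} holds.

Now let $T(a,v)$ be any transvection with $v_l=0$ for some $l\neq j$. The column $\sigma_ja-a_j\sigma$ has $j$-th entry $0$. So we can write
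\[
\sigma_ja=a_j\sigma+a'+ce_l,\qquad c\in R,\quad a'_l=1,\quad a'_j=0,
\]
and then $va'=0$. Case (a) applies to $\sigma$, and case (b) to $a'$ and $e_l$. Therefore
\begin{equation}\label{eq:zeroentry}
T\bigl(\sigma_j(x_j^m-1)fa,v\bigr)\in G^m\qquad\text{for all }f\in R.
\end{equation}

The $4\times4$ minors of $(a,\xi,\sigma,\sigma)$ vanish for every column $\xi$. Expanding along the last column, we get
\[
\sigma_j\nu_{pqr}(a)=\sigma_p\nu_{jqr}(a)+\sigma_q\nu_{pjr}(a)+\sigma_r\nu_{pqj}(a).
\]
Each row on the right vanishes outside $j$ and two other positions. As $n\geq4$, it has a zero entry in some position $l\neq j$, so \eqref{eq:zeroentry} applies to it. It follows that $\T(J)\subseteq G^m$ for
\[
J=mR+\sum_{j=1}^n\sigma_j^2(x_j^m-1)R.
\]
This ideal has finite index, since $\sigma_j^2(x_j^m-1)$ is a monic polynomial in $x_j$ with constant term $-1$. This proves (1).

For (2), first note that $K_{ij}^s\in IG_m$ implies $x_j^s\equiv1\pmod{H_m}$, and hence $m\mid s$. Next, by Proposition \ref{prop:partial}, we can choose a multiple $k$ of $m$ such that $\partial_j(H_k)\subseteq J$ and $\partial_j\partial_n(H_k)\subseteq H_m$ for all $j$.

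If $T(e_1,v)\in U_1\cap IG_k$, then $v=\sum_{1<i<j}\partial_j(v_i)\kappa_{ij}$ has coefficients in $J$, and $\kappa_{ij}=\nu_{1ij}(e_1)$. So $T(e_1,v)\in\T(J)\subseteq G^m$. The other $U_i$ follow by symmetry.

If $T(\sigma,v)\in W\cap IG_k$, then $\sigma_nv_i\in H_k$ and $v_i=\partial_n(\sigma_nv_i)$. So the coefficients in \eqref{eq:koszul} lie in $H_m$, and $T(\sigma,v)\in G^m$ by (a).
\end{proof}

\subsection{The subgroups $L_i$}\label{subsec:L}

Put $d=n-1\geq3$. For an ideal $I$ of $R$, let $F(I)\leq SL_d(R)$ be the subgroup generated by the elementary matrices whose off-diagonal entry lies in $I$. Let $E(I)$ be its normal closure in $SL_d(R)$. Diagonal matrices normalize $F(I)$, so $E(I)$ is normal in $GL_d(R)$. Theorem \ref{thm:suslin} says that $F(R)=SL_d(R)$.

The arguments for the next proposition are known, and we include them for completeness. Part (1) is Suslin's decomposition of a transvection \cite{Su}. Part (2) is due to Tits \cite{T}; see also \cite{Ni}. Part (3), for $I=J=R$, is an argument of \cite{BM}, reproduced in \cite[Proposition 4]{U}. Part (4) follows \cite[\S2]{Be1}; compare \cite{KN}.

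\begin{prop}\label{prop:K}
Let $I$ and $J$ be ideals of $R$.
\begin{enumerate}
\item $\theta_n(E(\sigma_nJ))\subseteq\T(J)$.
\item $E(I^2)\subseteq F(I)$.
\item If $\partial_n(I)\subseteq J$, then $F(I)\cap GL_d(R,\sigma_nR)\subseteq E(\sigma_nJ)$.
\item If $I$ has finite index, then $[GL_d(R),GL_d(R,I)]\subseteq E(I)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Here rows and columns have length $d$. A conjugate of an elementary matrix with entry $f$ has the form $1+fab$, where $a$ is a column and $b,c$ are rows with $ba=0$ and $ca=1$. We have $b=\sum_{p,q}c_pb_q(a_pe_q^t-a_qe_p^t)$. So, for any ideal $I$, the group $E(I)$ lies in the group generated by the matrices
\[
t_{pq}(a,f)=1+fa(a_pe_q^t-a_qe_p^t),\qquad f\in I,\quad p\neq q.
\]
Extending $a$ by $a_n=0$, we find $\theta_n(t_{pq}(a,\sigma_nf))=T(a,f\nu_{pqn}(a))$. This gives (1).

(2) Since $t_{pq}(a,f)$ is additive in $f$, it suffices to consider $t_{pq}(a,ff')$ with $f,f'\in I$. Choose $l\neq p,q$, and put $b=a_pe_q^t-a_qe_p^t$ and $a'=a-a_le_l$. Then
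\[
t_{pq}(a,ff')=(1+ff'a_le_lb)\cdot[1+fa'e_l^t,\ 1+f'e_lb].
\]
Each of the three matrices on the right differs from $1$ in a single row or column, by off-diagonal entries in $I$. So all three lie in $F(I)$.

(3) For $f\in I$ we have $f-\pi_{n-1}(f)=\sigma_n\partial_n(f)\in\sigma_nJ$. Hence every generator $g$ of $F(I)$ is congruent to $\pi_{n-1}(g)$ modulo the normal subgroup $E(\sigma_nJ)$. The same is then true of every $g\in F(I)$. If also $g\in GL_d(R,\sigma_nR)$, then $\pi_{n-1}(g)=1$.

(4) For a unit $t$ put $\delta(t)=\mathrm{diag}(1,\ldots,1,t)$. These matrices and the elementary matrices generate $GL_d(R)$. If $t\equiv1\pmod I$, then the commutator of $\delta(t)$ with an elementary matrix lies in $F(I)$, so $\delta(t)$ is central modulo $E(I)$. It therefore suffices to treat $g\in SL_d(R,I)$.

By Theorem \ref{thm:suslin}, the natural map $St_d(R/I)\to SL_d(R)/E(I)$ is onto. A preimage of the class of $g$ maps to $1$ in $SL_d(R/I)$. By Theorem \ref{thm:stein}, this class is central in $SL_d(R)/E(I)$, and it has a representative which differs from $1$ only in the upper left $2\times2$ block. As $d\geq3$, that representative commutes with every $\delta(t)$.
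\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:L}]
By symmetry we may take $i=n$.

(1) The units of $R$ are the monomials and their negatives. So the determinant of an element of $L_n$ is a power of $x_n=\det K_{1n}$, and $K_{1n}\in L_n$. The elements of determinant $1$ lie in $\T(R)$, by parts (3) and (1) of Proposition \ref{prop:K} with $I=J=R$.

(2) Choose an ideal $I$ of finite index with $\partial_n(I)\subseteq J$. As $R$ is Noetherian, $I^2$ has finite index too, so it contains some $H_k$. The group $[S_n,L_n\cap IG_k]$ is contained in $L_n$. By parts (4), (2) and (3) of Proposition \ref{prop:K}, its image in $GL_d(R)$ lies in
\[
E(I^2)\cap GL_d(R,\sigma_nR)\subseteq F(I)\cap GL_d(R,\sigma_nR)\subseteq E(\sigma_nJ).
\]
Part (1) finishes the proof.
\end{proof}

\section{The main lemma}\label{sec:mainlemma}

Put $G_u=\{g\in G\mid\pi_u(g)=1\}$. The rows of $g-1$ lie in $\M$, so \eqref{eq:koszul} gives $G_0=G$. Clearly $G_n=\{1\}$.

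\begin{prop}\label{prop:step}
Let $1\leq u\leq n$. There are finitely many continuous maps $h_1,\ldots,h_t:G_{u-1}\to G$, each taking its values in one basic subgroup and sending $1$ to $1$, such that
\[
g\,h_1(g)\cdots h_t(g)\in G_u\qquad\text{for all }g\in G_{u-1}.
\]
\end{prop}

\begin{proof}
For $g\in G_{u-1}$ we have $\pi_u(g)=1+\sigma_u\partial_u(g)$. Let $b=b(g)$ be the $u$-th row of $\partial_u(g)$, and let $\beta=\beta(g)=\pi_{u-1}(b)$. Multiplying modulo $\sigma_u^2$ shows that $\beta(gg')=\beta(g)+\beta(g')$ on $G_{u-1}$. From $g\sigma=\sigma$ we get $b\,\pi_u(\sigma)=0$, and so
\begin{equation}\label{eq:beta}
\sum_{j<u}\beta_j\sigma_j=0.
\end{equation}
We multiply $g$ on the right in four stages. In the first three, $b$ and $\beta$ refer to the current element.

\medskip\noindent\emph{The factors from $\langle K_{uj}\rangle$.} For $j>u$ we have $\pi_u(K_{uj})=1-\sigma_ue_ue_j^t$. So $K_{uj}\in G_{u-1}$ and $\beta(K_{uj})=-e_j^t$. Multiply by $K_{uj}^{s_j}$ for each $j>u$, where $s_j=\pi_0(\beta_j)\in\Z$. After this $\pi_0(\beta_j)=0$, that is,
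\[
\beta_j=\sum_{i<u}\sigma_i\partial_i(\beta_j)\qquad\text{for }j>u.
\]

\noindent\emph{The factor from $U_u$.} Put
\[
w=\sum_{j<u}\beta_je_j^t+\sum_{i<u<j}\partial_i(\beta_j)\kappa_{ji}.
\]
By \eqref{eq:beta}, $w\in\M$. Also $w_u=0$, and $\pi_{u-1}(w_j)=\beta_j$ for $j\neq u$. The element $1-\sigma_ue_uw$ lies in $U_u\cap G_{u-1}$, and $\beta$ takes the value $-\pi_{u-1}(w)$ on it. After multiplying by it we have $\beta_j=0$, that is,
\[
b_j=\sigma_u\partial_u(b_j)\qquad\text{for }j\neq u.
\]

\noindent\emph{The factor from $W$.} Put $v=\sum_{j\neq u}\partial_u(b_j)\kappa_{ju}\in\M$, so that $v_j=b_j$ for $j\neq u$. Pass from the current element $g$ to $g'=g(1-\sigma v)=g-\sigma v$. For $j\neq u$, the $(i,j)$ entry of $\pi_u(g')-1$ is
\[
\sigma_u\partial_u(g_{ij})-\pi_u(\sigma_i)b_j .
\]
This is divisible by $\sigma_u$, and it vanishes when $i=u$.

\medskip\noindent\emph{The factor from $L_u$.} Let $X$ be $\pi_u(g')$ with its $u$-th row and column deleted. The $u$-th row of $\pi_u(g')$ is zero off the diagonal, so $X$ is invertible. Also $X=1+\sigma_u\partial_u(X)$. Put $\ell=\theta_u(X)\in L_u$. The matrices $\pi_u(\ell)$ and $\pi_u(g')$ agree outside the $u$-th column. Both fix $\pi_u(\sigma)$, whose $u$-th entry is not zero. As $R$ is a domain, they are equal. Hence $g'\ell^{-1}\in G_u$.

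\medskip
If $g=1$, then every factor is $1$. The factors were obtained from the entries of $g$ by ring operations, the maps $\pi_i$ and $\partial_i$, inversion in $G$, and the maps $s\mapsto K_{uj}^s$ on $\Z\subseteq R$. The last maps are continuous because $H_k\cap\Z=k\Z$ and each $G/IG_k$ is finite. By Proposition \ref{prop:partial}, every factor depends continuously on $g$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:main}]
Apply Proposition \ref{prop:step} for $u=1,\ldots,n$ in turn. This writes every $g\in G$ as a product of a fixed number of elements of basic subgroups. Each factor is a continuous function of $g$ and equals $1$ at $g=1$. So, given $k$, there is $k'$ such that all the factors lie in $IG_k$ whenever $g\in IG_{k'}$.
\end{proof}

\section{Consequences and remarks}\label{sec:remarks}

The deduction of Theorem \ref{thm:full} is the same as in \cite{Be2}.

\begin{proof}[Proof of Theorem \ref{thm:full}]
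Profinite completion is right exact, so the sequence
\[
\hat G\to\widehat{Aut(\Phi)}\to\widehat{GL_n(\Z)}\to1
\]
is exact. An element $c\in C(\Phi)$ acts trivially on $\hat\Z^n$. By \cite{Men}, \cite{BLS}, its image in $\widehat{GL_n(\Z)}$ is trivial. So $c$ comes from an element of $\hat G$, and that element acts trivially on $\hat\Phi$. Thus $C(\Phi)$ is a quotient of $C(G,\Phi)$, which is abelian by Theorem \ref{thm:main}.
\end{proof}

\begin{rem}
It is also shown in \cite{Be2} that $G^m$ has finite index in $G$. This follows from Proposition \ref{prop:central} if one adds the fact that $G$ is finitely generated \cite{BM}. A single $k$ then serves for all $z\in G$. So $G/G^m$ is finitely generated, has finite exponent, and has a center of finite index. Such a group is finite. The argument of \cite{Be2} gives the explicit value $k=m^4$. Theorem \ref{thm:main} does not need an explicit value, and we have not computed one.
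\end{rem}

\begin{rem}
The main lemma does not use the assumption $n\geq4$. That assumption enters through $d\geq3$ in Subsection \ref{subsec:L}, and through the need for a fourth index in Lemma \ref{lem:powers} and Proposition \ref{prop:central}. Our proof does not address the problem, raised in \cite{Be2}, of deciding whether $C(\Phi_n)$ is trivial.
\end{rem}

\section{Index of notation}

\begin{itemize}
\item $C(G,\Gamma)$, $C(\Gamma)$: congruence kernels, Section 1.
\item $\Phi$, $G$, $G^m$, $R$, $\sigma$, $\M$, $\kappa_{ij}$, $H_k$: beginning of Section \ref{sec:prelim}.
\item $D$, $M_k$, $IG_k$: the Magnus map and congruence subgroups, Section \ref{sec:prelim}.
\item $\pi_u$, $\partial_u$: substitutions and divided differences, Section \ref{sec:prelim}.
\item $K_{ij}$, $\iota_j$, $T(a,v)$, $\nu_{pqr}(a)$: special automorphisms and rows, Section \ref{sec:prelim}.
\item $\T(J)$, $S_i$, $L_i$, $U_i$, $W$: subgroups of $G$, Section \ref{sec:prelim}.
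\item $\theta_i$: the isomorphism $GL_{n-1}(R,\sigma_iR)\to L_i$, Section \ref{sec:prelim}.
\item $F(I)$, $E(I)$: elementary subgroups of $SL_{n-1}(R)$, Subsection \ref{subsec:L}.
\item $G_u$: the kernel of $\pi_u$ on $G$, Section \ref{sec:mainlemma}.
\end{itemize}

\end{document}
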